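\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\cat}[1]{\mathbf{#1}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qt}{\Q[\![t]\!]}
\newcommand{\schi}{\chi_\Sigma}
\newcommand{\op}{\mathrm{op}}
\newcommand{\demph}[1]{\textbf{\textup{#1}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\title{The series Euler characteristic of a category\\
from a single recursion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The Euler characteristic of a finite category can be defined by solving
linear equations or by summing a divergent series.  Berger and Leinster proved
that the results coincide for every finite category equivalent to one with
M\"obius inversion, and Bahran later simplified their proof.  We give a
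simpler proof still.  Deleting the first arrow of a chain yields a recursion
which, at $t = -1$, is the definition of a weighting.  One application of
Cramer's rule justifies the substitution.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Why should an alternating count of chains have anything to do with weightings?

Take first a group of order $g$.  The alternating count of the nondegenerate
simplices of its nerve is
\[
S = 1 - (g - 1) + (g - 1)^2 - \cdots.
\]
Splitting off the first term gives, formally, $S = 1 - (g - 1)S$, or $gS = 1$.
The same manipulation is available in any finite category $\cat{A}$.  If $S_a$
is the alternating count of the chains of non-identity arrows that start at
$a$, then splitting off the first arrow gives, again formally,
\[
\sum_x |\cat{A}(a, x)| \, S_x = 1.
\]
These are the equations that define a weighting.  So the full alternating
count $\sum_a S_a$ ought to be the total weight, which is the Euler
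characteristic of $\cat{A}$ as defined in~\cite{L}.

So far this is only a heuristic, and its conclusion is sometimes false.  The
main theorem of Berger and Leinster \cite[Theorem~3.2]{BL} says that the
conclusion is true when $\cat{A}$ is equivalent to a category with M\"obius
inversion.  Our aim is to show that under exactly this hypothesis, one
determinant turns the heuristic into a proof.  We write down the recursion
in~\S\ref{sec:series} and deduce the theorem in~\S\ref{sec:positive}, quoting
nothing but Cramer's rule.  Two examples in~\S\ref{sec:negative} show how the
argument can fail without the hypothesis.

\subsubsection*{Background: weightings and Euler characteristic}

The following notions are from~\cite{L}.  A finite category $\cat{A}$ has a
square matrix $Z_\cat{A}$, indexed by its objects, whose $(a, x)$-entry is the
number $|\cat{A}(a, x)|$ of arrows $a \to x$.  If $Z_\cat{A}$ is invertible
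over $\Q$, then $\cat{A}$ has \demph{M\"obius inversion}.

A \demph{weighting} on $\cat{A}$ is a family $(w_x)$ of rational numbers, one
for each object, satisfying
\[
\sum_x |\cat{A}(a, x)| \, w_x = 1
\qquad \text{for all objects } a.
\]
A \demph{coweighting} is a weighting on $\cat{A}^\op$.  Any weighting $w$ has
the same total as any coweighting $v$, since both totals are equal to
$\sum_{a, x} v_a |\cat{A}(a, x)| w_x$.  When both exist, $\cat{A}$ \demph{has
Euler characteristic}, and $\chi(\cat{A})$ is this common total.

\subsubsection*{Related work}

The proof in~\cite{BL} first expresses the series through the determinant and
adjugate of $Z_\cat{A} - uI$.  In the resulting fraction, numerator and
denominator both vanish at the point of interest unless $\cat{A}$ is skeletal.
They are therefore expanded over principal submatrices (Proposition~2.5), and
their lowest-order terms are found using a lemma on repeated rows and columns
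(Lemma~3.1).  The invariance of $\chi$ under equivalence is also needed.

The simplest earlier proof that we know, and the closest to ours, is
Bahran's \cite[Corollary~2.23]{B}.  It rests on his theory of skeletal
M\"obius inversion \cite[\S 2.1]{B}.  He introduces the idempotent matrix $e$
that averages over isomorphism classes, and the algebra of matrices of the
form $eMe$.  By comparing its multiplication with that of the matrix algebra
of a skeleton, he shows that $Z_\cat{A}$ has an inverse in this algebra.  From
the inverse he obtains a weighting, a coweighting and a formula for $\chi$,
and he then evaluates the series in the same framework \cite[\S 2.4]{B}.

Our proof shares with Bahran's the underlying fact that $Z_\cat{A}$ acts
invertibly on functions constant on isomorphism classes, and the weighting
that it produces is his `skeletal weighting'.  The saving is that we do not
compute the two characteristics and then compare them: the series itself
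supplies the weighting.  So we need no auxiliary algebra, no inverse matrix,
no formula for either characteristic, no separate proof of rationality, and no
invariance theorem for $\chi$.

The two devices used are standard in the enumeration of walks.  Deleting the
first step is the basis of the transfer-matrix method \cite[\S 4.7]{S}, whose
matrix form appears in \cite[Lemma~2.1]{BL}.  Merging equal unknowns amounts
to taking the quotient by an equitable partition \cite[\S 9.3]{GR}.

\section{The series of an object}
\label{sec:series}

Here we recall the definition of series Euler characteristic, divide the
series among the objects, and find the equation that the pieces satisfy.

A power series $f \in \Qt$ is \demph{rational} if $Df = N$ for some
polynomials $N, D \in \Q[t]$ with $D \neq 0$.  Call $f$ \demph{regular at
$-1$} if they can be chosen with $D(-1) \neq 0$.  The number
$f(-1) = N(-1)/D(-1)$ is then independent of the choice.  The series regular
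at $-1$ form a ring containing $\Q[t]$, on which $f \mapsto f(-1)$ is a ring
homomorphism.

Let $\cat{A}$ be a finite category.  A \demph{chain} of length $n \geq 0$ is a
diagram
\[
x_0 \to x_1 \to \cdots \to x_n
\]
of non-identity arrows, that is, a nondegenerate $n$-simplex of the nerve.
For an object $a$, let $f_a \in \Qt$ be the series whose coefficient of $t^n$
is the number of chains of length $n$ with $x_0 = a$.  Then
$f_\cat{A} = \sum_a f_a$ counts all chains by length.

\begin{defn}[{\cite[Definition~2.3]{BL}}]
If $f_\cat{A}$ is regular at $-1$, we say that $\cat{A}$ \demph{has series
Euler characteristic} and put $\schi(\cat{A}) = f_\cat{A}(-1)$.
\end{defn}

\begin{lemma}
For every object $a$ of a finite category $\cat{A}$,
\begin{equation}        \label{eq:rec}
(1 + t) f_a - t \sum_x |\cat{A}(a, x)| \, f_x = 1.
\end{equation}
\end{lemma}

\begin{proof}
A chain starting at $a$ either has length $0$ or consists of an arrow
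$a \to x$ other than $1_a$ followed by a chain starting at $x$.  Hence
$f_a = 1 + t \bigl( \sum_x |\cat{A}(a, x)| f_x - f_a \bigr)$.
\end{proof}

We will use Cramer's rule, in the form valid over any commutative ring: if $M$
is a square matrix and $My = z$, then $\det(M) \, y_i$ is the determinant of
$M$ with its $i$th column replaced by $z$.  In particular, if $M$ and $z$ have
entries in $\Q[t]$ and $y$ has entries in $\Qt$, then each $\det(M) \, y_i$ is
a polynomial.

\begin{remark}
The determinant of the system~\eqref{eq:rec} takes the value $1$ at $t = 0$,
so every $f_a$ is rational.  This recovers the rationality of $f_\cat{A}$ for
all finite categories \cite[Theorem~2.2]{BL}, although the next proof does not
need it.
\end{remark}

\section{The positive result}
\label{sec:positive}

At $t = -1$, equation~\eqref{eq:rec} becomes the definition of a weighting.
It remains to see that this substitution is allowed.

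\begin{thm}[Berger--Leinster]   \label{thm:main}
If a finite category $\cat{A}$ is equivalent to a category with M\"obius
inversion, then $\chi(\cat{A})$ and $\schi(\cat{A})$ are both defined, and
they are equal.
\end{thm}

\begin{proof}
Take an equivalence $\cat{B} \to \cat{A}$ with $Z_\cat{B}$ invertible, and let
$b_1, \ldots, b_m$ be the images of the objects of $\cat{B}$, so that
$Z_\cat{B} = (|\cat{A}(b_i, b_j)|)_{i, j}$.  Each object of $\cat{A}$ is
isomorphic to $b_j$ for some $j$, and for only one, since the rows of
$Z_\cat{B}$ are distinct.  Let $q_j \geq 1$ be the number of objects
isomorphic to $b_j$.

The sum in~\eqref{eq:rec} depends only on the isomorphism class of $a$.  Hence
so does $(1 + t) f_a$, and therefore so does $f_a$.  Collecting equal terms
in~\eqref{eq:rec} gives
\[
(1 + t) f_{b_i} - t \sum_{j = 1}^m |\cat{A}(b_i, b_j)| \, q_j \, f_{b_j} = 1
\qquad (1 \leq i \leq m).
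\]
The determinant of this linear system in $f_{b_1}, \ldots, f_{b_m}$ is a
polynomial $D(t)$ with
\[
D(-1) = q_1 \cdots q_m \det(Z_\cat{B}) \neq 0.
\]
By Cramer's rule each $D f_{b_i}$ is a polynomial, so every $f_a$ is regular
at $-1$, as is their sum $f_\cat{A}$.

Putting $t = -1$ in~\eqref{eq:rec} now shows that $(f_a(-1))_a$ is a weighting
on $\cat{A}$.  The same argument applied to $\cat{A}^\op$ gives a coweighting,
since $Z_{\cat{B}^\op}$ is the transpose of $Z_\cat{B}$.  Thus both
characteristics are defined, and
\[
\chi(\cat{A}) = \sum_a f_a(-1) = f_\cat{A}(-1) = \schi(\cat{A}).
\qedhere
\]
\end{proof}

\begin{example}
Let $\cat{A}$ be a connected groupoid with $q$ objects, each having $g$
automorphisms.  The system in the proof is the single equation
$(1 + t - tgq) f_a = 1$.  Each object receives weight $1/(gq)$, and
$\chi(\cat{A}) = \schi(\cat{A}) = 1/g$.
\end{example}

\section{Negative results}
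\label{sec:negative}

The hypothesis of Theorem~\ref{thm:main} served two purposes: it made each
$f_a$ regular at $-1$, and it provided a coweighting.  Neither property
follows from the mere existence of $\schi(\cat{A})$.  We can see this by
solving~\eqref{eq:rec} for two of the categories constructed in
\cite[\S 4]{BL}.

\begin{example}
If $\chi(\cat{A})$ and $\schi(\cat{A})$ are defined but unequal, then, by the
last paragraph of the proof, some of the series $f_a$ must have poles at $-1$,
which cancel in the sum.  For a category with
\[
Z_\cat{A} =
\begin{pmatrix}
2 & 2 & 2 \\
2 & 2 & 2 \\
2 & 8 & 5
\end{pmatrix},
\]
we find
\[
f_1 = f_2 = \frac{1 - 2t}{(1 + t)(1 - 8t)},
\qquad
f_3 = \frac{1 + 7t}{(1 + t)(1 - 8t)},
\qquad
f_\cat{A} = \frac{3}{1 - 8t}.
\]
So $\schi(\cat{A}) = 1/3$, whereas the weighting and coweighting $(1/2, 0, 0)$
gives $\chi(\cat{A}) = 1/2$.
\end{example}

\begin{example}
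Regularity of all the $f_a$ gives a weighting, but need not give a
coweighting.  For a category with
\[
Z_\cat{A} =
\begin{pmatrix}
2 & 3 \\
2 & 3
\end{pmatrix},
\]
we have $f_1 = f_2 = 1/(1 - 4t)$, which yields the weighting $(1/5, 1/5)$.  A
coweighting would have to have total both $1/2$ and $1/3$, so there is none.
\end{example}

\end{document}
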